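\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Optimal Local Readout of Decoherence-Free Multiphoton States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Decoherence-free states of $N$ photons can hold almost $N$ bits, but the
locally readable four-photon code holds only $N/4$. Here we determine the
highest rate that single-photon measurements allow. If the analyzers are set
in advance, no encoding immune to collective noise delivers more than $N/2$
bits, and rearrangements of singlet pairs reach this limit up to $O(\log N)$
bits. If the analyzers can be reset once, rearrangements of a single
down-conversion state deliver $N-o(N)$ bits. We also construct states which
fixed analyzers distinguish with certainty at $0.288$ bits per photon, and
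prove that such analyzers can read a complete decoherence-free basis only for
$N\le4$.
\end{abstract}

\maketitle

Photon polarization is a convenient carrier of quantum information, but an
optical fiber transforms it in a way that is unknown and drifts in time.
Photons sent in quick succession all undergo the same transformation. Such
collective noise has no effect on decoherence-free (DF) states \cite{DFS},
which therefore need no active correction and no reference frame common to
sender and receiver. If the receiver can measure many photons jointly, this
protection is asymptotically free: the rate approaches one bit, or one qubit,
per photon \cite{BRS03}.

Joint measurements on many photons are, however, difficult. It is thus
important to know how much of the protected information can be read with one
polarization analyzer per photon. Bourennane {\it et al.}~\cite{B04} prepared
a basis of the four-photon DF subspace and distinguished its two states with
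one fixed setting of the analyzers. Repeating their code gives $1/4$ bit per
photon. Boileau {\it et al.}~\cite{Boileau} encoded key bits in the pairing of
four photons into singlets, which local measurements reveal half of the time.
Cabello \cite{Cabello07} found a basis of the five-dimensional six-photon DF
subspace in which any two states can be distinguished locally, with a setting
that depends on the two states. Other schemes use two-photon interference at
the receiver \cite{Banaszek} or protect against restricted noise only
\cite{Li}. To our knowledge, no locally readable code immune to arbitrary
collective noise has exceeded the rate $1/4$, and the optimal rate has not
been determined.

In this Letter we show that the optimal rate is exactly $1/2$ for fixed
analyzers, and exactly $1$ if one step of classical feed-forward is allowed.
Both rates are reached by permuting the photons of states emitted in
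spontaneous parametric down-conversion (SPDC). We also exceed the rate $1/4$
under the strict conditions of Ref.~\cite{B04}, with one fixed setting and a
correct answer in every run. The results are theoretical and refer to ideal
states and detectors, with polarization as the only carrier of information.

We consider $N=2n$ photons in a known order and write $0\equiv H$,
$1\equiv V$. A state is DF if $U^{\otimes N}\ket{\psi}=\ket{\psi}$ for all
$U\in{\rm SU}(2)$, i.e., if its total spin is zero. The DF subspace has the
projector $P=\int dU\,U^{\otimes N}$, where $dU$ is the normalized Haar
measure, and the dimension $d_N=\binom{2n}{n}/(n+1)$ \cite{DFS}. For $N=4$ it
is spanned by $\ket{\Phi_0}=\ket{\psi^-}\ket{\psi^-}$, with
$\ket{\psi^-}=(\ket{01}-\ket{10})/\sqrt2$, and
$\ket{\Phi_1}=\sqrt3\,P\ket{0011}$.

The sender encodes one of $M$ messages $x$ in a state $\rho_x$. By a
{\em fixed analyzer} we mean any positive operator-valued measure (POVM) on
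one photon that does not depend on the outcomes for other photons. Different
photons may have different analyzers, and the outcomes $Y=(Y_1,\ldots,Y_N)$
may be processed in any way. Logarithms are to base 2 unless written $\ln$.
The capacity is the supremum of the rates $(\log M)/N$ at which the average
probability of failing to identify $x$ can tend to zero as $N\to\infty$. Our
main result is that, if a prescribed fraction $f$ of the photons may be
measured with settings that depend on earlier outcomes, the capacity of DF
codes is
\begin{equation}
C(f)=\frac{1+f}{2}.
\label{main}
\end{equation}

We begin with the upper bound. For fixed analyzers and any distribution of the
message $X$, the mutual information obeys
\begin{equation}
I(X\!:\!Y)\le N/2.
\label{bound}
\end{equation}
We prove this for all {\em invariant} states,
$U^{\otimes N}\rho_xU^{\dagger\otimes N}=\rho_x$, so that noiseless subsystems
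are included.

Refining a POVM cannot reduce the information. We may therefore take each
element of each analyzer to be $w(\openone+\bm m\cdot\bm\sigma)/2$, with $w>0$
and a unit Bloch vector $\bm m$. In an invariant state $\rho$ each photon is
unpolarized, so this outcome has probability $w/2$. Hence the product $q(y)$
of the $N$ single-photon distributions is the same for all invariant states.

Now single out photon $i$ and a set $B$ of other photons. Let $\rho_B(\bm m)$
be the state of $B$ after photon $i$ has been found along $\bm m$. If $U$
rotates $\bm m$ into $\bm m'$, invariance gives
$\rho_B(\bm m')=U^{\otimes|B|}\rho_B(\bm m)U^{\dagger\otimes|B|}$. All these
conditional states thus have the same von Neumann entropy $S$. The Holevo
quantity of the ensemble which the measurement prepares on $B$ is therefore
\begin{equation}
\chi_i(B)=S(\rho_B)-S[\rho_B(\bm m)],
\end{equation}
and {\em it does not depend on the analyzer of photon $i$}.

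This allows us to use the entropic uncertainty relation with quantum side
information \cite{Berta}. It states that, for any joint state of a qubit and
two further systems $B$ and $B'$,
\begin{equation}
H(\sigma_z|B)+H(\sigma_x|B')\ge1,
\end{equation}
where $H(\sigma|B)$ is the von Neumann entropy of the outcome of $\sigma$
conditioned on $B$. In our case $H(\sigma_z|B)=1-\chi_i(B)$ and
$H(\sigma_x|B')=1-\chi_i(B')$. Holevo's bound \cite{Holevo},
$I(Y_i\!:\!Y_B)\le\chi_i(B)$, then gives
\begin{equation}
I(Y_i\!:\!Y_B)+I(Y_i\!:\!Y_{B'})\le\chi_i(B)+\chi_i(B')\le1
\label{mono}
\end{equation}
for disjoint $B$ and $B'$ and for the analyzers actually used.

Let $p(y)$ be the joint distribution of the outcomes. Its relative entropy to
$q$ is $D(p\|q)=\sum_iH(Y_i)-H(Y)$. Expanding $H(Y)$ by the chain rule, once
forward and once backward, and applying Eq.~(\ref{mono}) to each photon, we
obtain
\begin{equation}
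2D(p\|q)=\sum_{i=1}^N\left[I(Y_i\!:\!Y_{<i})+I(Y_i\!:\!Y_{>i})\right]\le N.
\label{chain}
\end{equation}
If message $x$ has probability $\pi_x$ and outcome distribution $p_x$, and
$\bar p=\sum_x\pi_xp_x$, then
\begin{equation}
I(X\!:\!Y)=\sum_x\pi_xD(p_x\|q)-D(\bar p\|q),
\label{info}
\end{equation}
and Eq.~(\ref{bound}) follows. By averaging, it also holds for randomly chosen
settings. For projective analyzers $q$ is uniform, and Eq.~(\ref{chain}) says
that every invariant state has outcome entropy at least $N/2$. When all
analyzers are identical, this already follows from the Maassen-Uffink
relation, as in the locking of classical correlations \cite{locking}. The
argument photon by photon is what covers arbitrary settings.

Suppose next that only $N-k$ photons have fixed analyzers. We may regard these
as measured first. Their reduced state is invariant, so they yield at most
$(N-k)/2$ bits. Given their outcomes, the other $k$ photons yield at most $k$
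further bits by Holevo's bound, even if measured jointly. For equiprobable
messages and failure probability $\epsilon$, Fano's inequality \cite{CT} gives
\begin{equation}
(1-\epsilon)\log M\le(N+k)/2+1,
\label{fano}
\end{equation}
and hence $C(f)\le(1+f)/2$.

To reach this bound with fixed analyzers, we extend the pairing idea of
Ref.~\cite{Boileau} to $N$ photons. For a partition $\mu$ of the photons into
$n$ pairs, let
\begin{equation}
\ket{\mu}=\bigotimes_{(a,b)\in\mu}\ket{\psi^-}_{ab},
\label{pairing}
\end{equation}
and measure every photon in the $\{H,V\}$ basis. The outcome is uniformly
distributed on the set $T_\mu$ of the $2^n$ strings in which the two bits of
every pair differ. These strings are balanced, i.e., they contain equally many
zeros and ones. By permutation symmetry, any given balanced string lies in
$T_\mu$ for a uniformly random $\mu$ with probability
\begin{equation}
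\gamma=2^n\Big/\binom{2n}{n}\le\sqrt{2N}\,2^{-N/2},
\end{equation}
where we used $\binom{2n}{n}\ge4^n/(2\sqrt n)$.

Choose $M=\lceil\epsilon/\gamma\rceil$ pairings $\mu_x$ independently at
random. The receiver announces $x$ if $T_{\mu_x}$ is the only one of the $M$
sets that contains the outcome, and otherwise declares the run inconclusive.
He is never wrong. Averaged over codes and messages, a run is inconclusive
with probability at most $(M-1)\gamma<\epsilon$, so some code does at least as
well. It carries
\begin{equation}
\log M\ge\frac N2-\frac12\log(2N)-\log\frac1\epsilon
\label{fixed}
\end{equation}
bits. With $\epsilon=1/N$ this proves $C(0)=1/2$.

For identical projective analyzers the singlet encoding is exactly optimal at
every $N$. Any DF state then gives balanced outcomes only, with entropy at
least $n$, so that
\begin{equation}
I(X\!:\!Y)\le\log\binom{2n}{n}-n,
\end{equation}
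and a uniformly random pairing attains equality. Already for eight photons
this is $\log(35/8)\approx2.13$ bits, more than the two bits of two
four-photon blocks.

The discrimination of $\ket{\Phi_0}$ and $\ket{\Phi_1}$ in Ref.~\cite{B04}
has, ideally, no inconclusive runs either. Let $M_0(N)$ be the largest number
of DF states that one setting of fixed analyzers distinguishes with certainty.
The four-photon code gives $M_0(N)\ge2^{\lfloor N/4\rfloor}$. We now show that
\begin{equation}
0.288\,N-10\le\log M_0(N)\le N/2.
\label{zero}
\end{equation}
The upper bound is Eq.~(\ref{bound}).

For the lower bound, group the photons into pairs numbered $1,\ldots,n$ and
measure them all in the $\{H,V\}$ basis. Call a pair {\em marked} if it gives
$HH$ or $VV$. A singlet is never marked. On three pairs, consider the state
\begin{equation}
\ket{A}=\frac1{\sqrt6}\sum_{a,b,c=1}^3\varepsilon_{abc}
\ket{\tau_a}\ket{\tau_b}\ket{\tau_c},
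\end{equation}
where $\ket{\tau_1}=\ket{00}$, $\ket{\tau_2}=(\ket{01}+\ket{10})/\sqrt2$,
$\ket{\tau_3}=\ket{11}$, and $\varepsilon_{abc}$ is totally antisymmetric.
This is the fifth state of the basis in Ref.~\cite{Cabello07}. It is DF
because $U\otimes U$ acts on the triplet with determinant one. Each of its
terms contains $\ket{\tau_2}$ once, so exactly two of its three pairs are
marked in every run.

We place copies of $\ket{A}$ so that the two marked pairs always reveal the
third. For this we use the lines of binary projective geometry, i.e., the
triples $\{a,b,a\oplus b\}$, where $a\ne b$ are positive integers and $\oplus$
is bitwise addition modulo 2. Any two positive integers lie on exactly one
line. Suppose that the largest element of a line is $t=2^k+j$, with
$0\le j<2^k$. Its leading bit must occur in exactly one other element, so the
other two are $2^k+j'$ and $j\oplus j'$ with $0\le j'<j$. The number of lines
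with largest element $t$ is therefore $\nu_t=t-2^{\lfloor\log t\rfloor}$.

The code on $n$ pairs is defined recursively. One code word consists of $n$
singlets. For each of the others, choose a line with largest element $t\le n$.
Put $\ket{A}$ on the three pairs of this line, singlets on the rest of the
first $t$ pairs, and any code word for $n-t$ pairs on the remaining ones. The
number of code words satisfies
\begin{equation}
K_n=1+\sum_{t=1}^n\nu_tK_{n-t},\qquad K_0=1.
\label{rec}
\end{equation}
If no pair is marked, the receiver knows that only singlets were sent.
Otherwise the first two marked pairs belong to the chosen line and determine
it. He then discards the first $t$ pairs, renumbers the rest, and repeats.
This identifies the code word in every run. For example, 14 photons give
$K_7=9$ states, compared with 8 from four-photon blocks.

To bound the growth of $K_n$, set $z=0.67$. The terms $t=3$, $5\le t\le7$,
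$9\le t\le15$, and $t=17,18$ give, respectively,
\begin{equation}
\sum_{t\le18}\nu_tz^t>0.3007+0.4977+0.1997+0.0025>1.
\label{kraft}
\end{equation}
For $n\le17$ we have $K_n\ge1\ge z^{17-n}$, and Eqs.~(\ref{rec}) and
(\ref{kraft}) extend $K_n\ge z^{17-n}$ to all $n$ by induction. Since
$0.577<\log(1/z)<0.578$, Eq.~(\ref{zero}) follows.

These codes use only part of the DF subspace, whereas $\ket{\Phi_0}$ and
$\ket{\Phi_1}$ span all of it. This cannot be avoided. {\em For $N\ge6$, no
basis of the DF subspace can be distinguished with certainty by fixed
analyzers. For $N=4$, the only such basis is $\{\ket{\Phi_0},\ket{\Phi_1}\}$,
up to phases and permutations of the photons.} In particular, the pairwise
tests of Ref.~\cite{Cabello07} cannot be merged into one setting for any
choice of basis.

To see this, suppose that such a basis exists. It must be orthogonal, and we
may again take rank-one analyzers. Each element $E$ of the product POVM
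annihilates all basis states but at most one, so $PEP$ is diagonal in this
basis. By linearity, $POP$ is diagonal whenever $O$ is a product of operators
$s_i=\bm m_i\cdot\bm\sigma_i$ on different photons, where $\bm m_i$ is a Bloch
vector of analyzer $i$. Averaging $O$ over collective rotations does not
change $POP$. With $F_{ij}=(\openone+\bm\sigma_i\cdot\bm\sigma_j)/2$ denoting
the swap of two photons, this gives
\begin{align}
Ps_is_jP&=\tfrac13(\bm m_i\cdot\bm m_j)(2F_{ij}-\openone)P,
\label{two}\\
Ps_is_js_kP&=\tfrac{\rm i}{3}\det(\bm m_i,\bm m_j,\bm m_k)\,[F_{ij},F_{jk}]P.
\label{three}
\end{align}
The commutator equals $c-c^{-1}$, where $c$ is a cyclic permutation of the
three photons. As $c^3=\openone$, its kernel consists of the states fixed by
$c$. For qubits, these are exactly the states symmetric in $i,j,k$.

Call two photons {\em linked} if some Bloch vector of one analyzer is not
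orthogonal to some Bloch vector of the other. By Eq.~(\ref{two}), the swap of
two linked photons is diagonal. If $j$ were linked to both $i$ and $k$, the
two swaps would commute on the DF subspace, and every DF state would be
symmetric in $i,j,k$. A product of singlets containing the pair $(i,j)$ is
not. The photons thus fall into linked pairs and single photons, and Bloch
vectors from different groups are orthogonal. There can be at most three
groups, so $N\le6$.

For $N=6$ the groups are three pairs, say $(1,2)$, $(3,4)$, and $(5,6)$. The
determinant in Eq.~(\ref{three}) is then nonzero for photons $1,3,5$, so
$[F_{13},F_{35}]$ commutes with $F_{12}$ on the DF subspace. Let $\ket{\psi}$
be the DF state in which the photons $1,3,5$ and the photons $2,4,6$ each have
spin $3/2$. The commutator annihilates $\ket{\psi}$ and hence also
$F_{12}\ket{\psi}$. Then $\ket{\psi}$ is symmetric in $2,3,5$ as well, and
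thus in all six photons, which contradicts its zero spin. For $N=4$ at least
one pair is linked, say $(1,2)$. The basis then consists of the nondegenerate
eigenstates of $F_{12}$ in the DF subspace, which are $\ket{\Phi_0}$ and
$\ket{\Phi_1}$. This proves the claim.

Equations (\ref{two}) and (\ref{three}) also simplify the tomography of the
four-photon logical qubit, for which Ref.~\cite{B04} used three settings. One
setting suffices if three of its directions are pairwise nonorthogonal and not
coplanar. It yields the mean values of $F_{12}$, $F_{23}$, and
${\rm i}[F_{12},F_{23}]$. Since the two swaps do not commute, these operators
and the identity span all observables of the logical qubit.

We now turn to feed-forward and show that resetting the analyzers once allows
one to distinguish DF states with
\begin{equation}
\log M\ge N-O(\sqrt N\log N),\qquad\epsilon\le7/N^2,
\label{adaptive}
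\end{equation}
for all large $N$. Sending a reference along with the data is a standard way
to cope with an unknown frame \cite{token}, but the states used for it are not
DF. The point here is that the method survives projection onto the DF
subspace.

For a balanced string $s$ we have
$\bra{s}U^{\otimes N}\ket{s}=|U_{00}|^{2n}$, and $|U_{00}|^2$ is uniformly
distributed on $[0,1]$. Thus $\bra{s}P\ket{s}=1/(n+1)$, and
\begin{equation}
\ket{\Psi_s}=\sqrt{n+1}\int dU\,U^{\otimes N}\ket{s}
\label{super}
\end{equation}
is a normalized DF state. It is symmetric in the $n$ photons at the zeros of
$s$ and in the $n$ photons at the ones. Two spins $n/2$ couple to zero in only
one way, so every $\ket{\Psi_s}$ is a permutation of the $N$-qubit singlet
state of Ref.~\cite{Cabello02}. This state arises by postselection from
$n$th-order SPDC. It is $\ket{\Phi_1}$ for four photons and has also been
observed for six \cite{SPDC}.

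Let $m=\lceil\sqrt N\ln N\rceil$, $r=\lceil54\sqrt N\rceil$, and $L=N-6m$. We
use the strings $s=0^{3m}1^{3m}x$, where $x$ runs through a maximal set of
balanced $L$-bit strings with mutual Hamming distances greater than $2r$.
There are at least $2^L/(L+1)$ balanced strings, and a ball of radius $2r$
contains at most $(L+1)^{2r}$ strings. Hence
$\log M\ge L-(2r+1)\log(L+1)$, as required. The receiver measures each of
$\sigma_x$, $\sigma_y$, and $\sigma_z$ on $m$ of the first $3m$ photons and
forms the vector $\bm v$ of the three averages. He then measures the last $L$
photons along $\bm v$ (along any axis if $\bm v=0$) and announces the nearest
code word.

Suppose first that the product state $U^{\otimes N}\ket{s}$ arrives, and let
$\bm u$ be the Bloch vector of $U\ket{0}$. By Hoeffding's inequality
\cite{Hoeffding}, each average deviates from its mean by more than $\delta$
with probability at most $2e^{-m\delta^2/2}$. Taking $\delta^2=6/\sqrt N$, we
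find $|\bm v-\bm u|^2\le18/\sqrt N<1$, except with probability at most
$6/N^3$. The angle $\theta$ between $\bm v$ and $\bm u$ is then acute, with
$\sin\theta\le|\bm v-\bm u|$. The last $L$ bits are flipped independently,
each with probability
\begin{equation}
\eta=(1-\cos\theta)/2\le(\sin^2\theta)/2\le9/\sqrt N.
\end{equation}
The probability of $r$ or more flips is at most
$\binom Lr\eta^r\le(eL\eta/r)^r\le2^{-r}\le1/N^3$.

Let $G_s$ be the POVM element of the entire procedure which corresponds to a
wrong answer for $s$. We have shown that
$\|G_s^{1/2}U^{\otimes N}\ket{s}\|^2\le7/N^3$ for {\em every} $U$. The
triangle inequality applied to Eq.~(\ref{super}) now gives
\begin{equation}
\bra{\Psi_s}G_s\ket{\Psi_s}\le7(n+1)/N^3\le7/N^2,
\end{equation}
which proves Eq.~(\ref{adaptive}). Using this code on a fraction $f$ of the
photons and the singlet code on the others gives the rate $f+(1-f)/2$.
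Together with Eq.~(\ref{fano}), this completes the proof of Eq.~(\ref{main}).

To encode logical qubits one needs orthonormal code words, which the states
(\ref{pairing}) and (\ref{super}) are not. This can be repaired without loss
of rate. Let the code words $\ket{\psi_x}$ be the columns of a matrix $\Psi$,
and let their average failure probability be $\epsilon$. For large $N$ both
codes have $M\le d_N$, so there is a polar decomposition $\Psi=W|\Psi|$ with
an isometry $W$ into the DF subspace. Represent the readout by orthogonal
projectors $\Pi_x$ on a larger space. Let $Q$ be an isometry whose $x$th
column lies in the range of $\Pi_x$ and is the normalized vector
$\Pi_x\ket{\psi_x}$ whenever this is nonzero. Since
${\rm Re\,Tr}(Q^\dagger\Psi)\le{\rm Tr}|\Psi|={\rm Tr}(W^\dagger\Psi)$, the
Hilbert-Schmidt norms obey
\begin{equation}
\|\Psi-W\|_2^2\le\|\Psi-Q\|_2^2\le2M\epsilon.
\end{equation}
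By the triangle inequality, the same readout identifies the columns of $W$
with average failure probability at most $(1+\sqrt2)^2\epsilon<6\epsilon$.
There are thus DF codes of $N/2-O(\log N)$ logical qubits whose computational
basis can be read with fixed analyzers, and of $N-O(\sqrt N\log N)$ logical
qubits whose basis can be read with one reset.

Finally, the bound (\ref{fano}) limits all communication between parties who
lack a common reference frame \cite{BRS03}, whether or not they use DF states.
A scheme that works for every misalignment $U$ also works for a Haar-random
one, and the states received are then invariant. If the photons sent are
unentangled, the limit for fixed analyzers is lower. The received state is
then a mixture of product states in which the Bloch vector $\bm u$ of each
photon is uniformly distributed, and an outcome has probability
$w(1+\bm m\cdot\bm u)/2$. Convexity of $D$ and Eq.~(\ref{info}) give
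\begin{equation}
\frac{I(X\!:\!Y)}{N}\le\int_{-1}^1\frac{d\xi}{2}(1+\xi)\log(1+\xi)
=1-\frac1{2\ln2}.
\end{equation}
This constant, about $0.279$, is the subentropy of an unpolarized qubit
\cite{JRW}. The rate of the four-photon code lies below it. The rates in
Eqs.~(\ref{fixed}) and (\ref{zero}) lie above it, so with fixed analyzers they
require entanglement.

In summary, a photon exposed to collective noise can deliver half a bit to a
fixed analyzer and a full bit to an analyzer that can be reset. These values
are optimal, are two and four times the rate of the four-photon code, and
require no quantum gates at the receiver. They count detected photons and do
not include losses or the probability of multipair emission, which falls
rapidly with $N$. The best rate for fixed analyzers with no failures at all
remains open; by Eq.~(\ref{zero}) it lies between $0.288$ and $1/2$. The
first gain in mutual information shown here needs only four singlet pairs, a
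rearrangement of the photons, and $\{H,V\}$ analysis.

\end{document}
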